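\documentclass[a4paper,10pt,leqno]{article}

\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}^2}
\newcommand{\homtwo}{\mathrm{Homeo}_0(\mathbb{T}^2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\Large\textsc{Elliptic islands from a single crossing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The division of a phase portrait into elliptic islands and a chaotic sea
  makes sense without any smoothness. For non-wandering torus homeomorphisms,
  homotopic to the identity and with a rotation set of non-empty interior,
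  J\"ager proved a dichotomy: the rotation vectors arising from a bounded
  domain either do not lie on a line, or reduce to one rational vector, in
  which case the domain lies in a periodic disk.

  We give a short proof of this theorem. A crossing of two paths in a rectangle
  shows that a path-connected set which spreads sublinearly in one direction
  does so in all directions. Two applications of this fact produce the disk,
  and Brouwer's lemma supplies the periodic point and with it the rotation
  vector. We need no invariant measures, no case distinction between rational
  and irrational vectors, and no bound on the size of periodic disks.
\end{abstract}

\section{Introduction}

Let $\pi:\R^2\to\torus=\R^2/\Z^2$ be the projection, and let $F:\R^2\to\R^2$ be
a lift of an element $f$ of $\homtwo$, the group of torus homeomorphisms
homotopic to the identity. Put $\varphi_n(z)=(F^n(z)-z)/n$. The \emph{rotation
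subset} on $U\ssq\torus$ is
\begin{equation}\label{e.rot}
  \rho_U(F)\ =\ \Big\{\lim_{i\to\infty}\varphi_{n_i}(z_i)\ \Big|\
  z_i\in\pi^{-1}(U),\ n_i\to\infty,\ \text{and the limit exists}\Big\}\ .
\end{equation}
For $U=\torus$ this is the rotation set $\rho(F)$ of Misiurewicz and Ziemian
\cite{MZ}. Interior points of $\rho(F)$ force infinitely many periodic orbits
\cite{Franks} and positive entropy \cite{LM}. J\"ager \cite{J} introduced the
sets $\rho_U(F)$ in order to separate the chaotic part of such a system from its
elliptic islands.

Our purpose is to derive his main theorem from an elementary statement about
widths. The \emph{width} of a non-empty set $A\ssq\R^2$ in the direction of a
unit vector $v$ is
\[
  |A|_v\ =\ \sup\{\langle a-b,v\rangle\mid a,b\in A\}\ \in\ [0,\infty]\ .
\]
For a sequence in $[0,\infty]$, writing $a_n=o(n)$ includes the assertion that
$a_n$ is eventually finite.

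\begin{thm}\label{t.thin}
  Let $F$ be a lift of $f\in\homtwo$ and let $v$ be a unit vector with
  $|\rho(F)|_v>0$. If $A\ssq\R^2$ is path-connected and $|F^n(A)|_v=o(n)$, then
  $\diam F^n(A)=o(n)$.
\end{thm}

No recurrence is assumed here, and it will be important that $A$ is not assumed
to be bounded.

A set $U\ssq\torus$ is called \emph{bounded} when each component of
$\pi^{-1}(U)$ is bounded. A point is \emph{non-wandering} if each of its
neighbourhoods $V$ meets $f^n(V)$ for some $n\geq1$, and $f$ is
\emph{non-wandering} if every point is. Connected sets are understood to be
non-empty. The dichotomy reads as follows.

\begin{thm}[{J\"ager \cite[Theorem 1.3]{J}}]\label{t.main}
  Let $f\in\homtwo$ be non-wandering, with a lift $F$ whose rotation set has
  non-empty interior. Every open, bounded and connected set $U\ssq\torus$
  satisfies one of the following.
  \begin{itemize}
  \item[(i)] $\rho_U(F)$ consists of one rational vector, and there are
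    $p\geq1$ and an embedded open topological disk $D\ssq\torus$ such that
    $U\ssq D$, $f^p(D)=D$, and $D$ contains a point of period $p$.
  \item[(ii)] $\rho_U(F)$ lies on no line; equivalently, its convex hull has
    interior points.
  \end{itemize}
\end{thm}

Following \cite{J}, the \emph{chaotic region} $\mathcal C(f)$ is the set of
points all of whose open neighbourhoods satisfy (ii). Our proof also yields
sensitive dependence on this set. This is \cite[Proposition~1.5]{J}, where the
first assertion is stated for area-preserving maps; see also
\cite[Theorem~C]{KT}.

\begin{prop}\label{p.chaotic}
  Let $f$ and $F$ be as in Theorem~\ref{t.main} and $\pi(z)\in\mathcal C(f)$.
  For every $\delta>0$ we have
  $\limsup_{n\to\infty}\frac1n\diam F^n(B_\delta(z))>0$. In particular,
  $f^n(B_\delta(\pi z))\not\ssq B_{1/2}(f^n(\pi z))$ for some $n\geq1$.
\end{prop}

\noindent\emph{Earlier proofs.}
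In \cite{J}, Theorem~\ref{t.main} is deduced from a comparison of $\rho_U(F)$
with $\rho(F)$ \cite[Theorem~1.1]{J}, which we neither use nor reprove. That
comparison treats points and segments according to their arithmetic type. It
relies on trapping regions in the plane and on ergodic measures realising the
extremal points of $\rho(F)$. A second route is due to Koropecki and Tal
\cite{KT}. It passes through their theory of essential points and the
boundedness of periodic disks. The latter was first obtained from equivariant
Brouwer theory, and later from the elementary triple boundary lemma of
Koropecki, Le Calvez and Tal \cite{KLT}. This route gives more than
Theorem~\ref{t.main}: the islands are bounded, and the convex hull of
$\rho_U(F)$ is all of $\rho(F)$ when $U$ meets $\mathcal C(f)$. Garc\'ia-Sassi
and Tal \cite{GT1,GT2} have made the bound independent of the period. We do not
recover these refinements.

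Two ideas below are J\"ager's. One is that a long, slowly moving arc blocks a
suitable integer translate of a fast orbit \cite[Lemmas 3.5 and 3.6]{J}. The
other is to obtain $D$ as a component of an invariant open set, by filling in
Jordan curves and excluding essential loops, and then to apply Brouwer's lemma.
Our contribution is to turn the first idea into an inequality for a single
iterate, and to run the second with the growth of diameters in place of rotation
vectors. (The sets used for this are a sublinear analogue of the dynamically
bounded continua of \cite{GT1,GT2}.) The inequality applies at any time at which
an arc is long, so there is no need to show that arcs are long at \emph{all}
large times, which takes up most of \cite[Section~3]{J}. Moreover, the disk is
built before anything is known about rationality, which then comes from the
periodic point.

\medskip

Section~\ref{s.basic} lists the three classical facts we use and relates widths
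to rotation sets. Theorem~\ref{t.thin} is proved in Section~\ref{s.cover}, and
Theorem~\ref{t.main} and Proposition~\ref{p.chaotic} in Section~\ref{s.proof}.

\section{Some preliminaries on the plane and on widths}\label{s.basic}

\noindent\emph{Notation.}
From now on $F$ is a lift of $f\in\homtwo$. It commutes with integer
translations, so $M=\sup_z\|F(z)-z\|$ is finite, and all vectors in
\[
  \Delta_k\ =\ \{F^k(z)-z\mid z\in\R^2\}\qquad(k\geq1)
\]
have length at most $kM$. For a unit vector $v=(v_1,v_2)$ we put
$v^\perp=(-v_2,v_1)$. The \emph{inside} of a Jordan curve in $\R^2$ is the
bounded component of its complement.

\medskip

\noindent\emph{Plane topology.} We take the following for granted.
\begin{itemize}
\item[(T1)] In a closed rectangle, every path from the left to the right side
  meets every path from the top to the bottom side \cite{Maehara}.
\item[(T2)] A connected open subset of $\R^2$ which contains the inside of each
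  of its Jordan curves is homeomorphic to $\R^2$ \cite{Newman}.
\item[(T3)] (Brouwer's lemma.) An orientation-preserving homeomorphism of $\R^2$
  with a non-wandering point has a fixed point \cite{Brouwer,Fathi}.
\end{itemize}

\noindent\emph{Widths and rotation sets.} Both parts of the next lemma come
straight from \eqref{e.rot}.

\begin{lem}\label{l.basic}
  Let $v$ be a unit vector.
  \begin{itemize}
  \item[(a)] $k\,|\rho(F)|_v\leq|\Delta_k|_v$ for all $k\geq1$.
  \item[(b)] If $A\ssq\R^2$ is non-empty and bounded and $\rho_{\pi(A)}(F)$ lies
    on a line $\{\langle\cdot,v\rangle=\lambda\}$, then $|F^n(A)|_v=o(n)$.
  \end{itemize}
\end{lem}

\begin{proof}
  (a) The vector $F^n(z)-z$ is a sum of $\lfloor n/k\rfloor$ elements of
  $\Delta_k$ and a remainder of length at most $kM$. Hence $k\rho(F)$ lies in
  the closed convex hull of $\Delta_k$, which has the same widths as $\Delta_k$.

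  (b) We have $\langle\varphi_n,v\rangle\to\lambda$ uniformly on $A$. Otherwise,
  as $\|\varphi_n\|\leq M$, some sequence $\varphi_{n_i}(z_i)$ with $z_i\in A$
  and $n_i\to\infty$ would converge to a point off the line. Thus
  $|F^n(A)|_v\leq|A|_v+o(n)$.
\end{proof}

\section{Thin sets on the universal cover}\label{s.cover}

Theorem~\ref{t.thin} rests on the following observation: a point just below the
middle of a long path cannot be mapped above the whole image of that path.

\begin{lem}\label{l.cross}
  Let $v$ be a unit vector, $k\geq1$, and let $A\ssq\R^2$ be path-connected with
  $|A|_{v^\perp}>4kM+2$. Then
  \begin{equation}\label{e.cross}
    |\Delta_k|_v\ \leq\ |A|_v+|F^k(A)|_v+4\ .
  \end{equation}
\end{lem}

\begin{proof}
  We use $x=\langle\cdot,v^\perp\rangle$ as horizontal and
  $y=\langle\cdot,v\rangle$ as vertical coordinate. We may assume that the right
  side of \eqref{e.cross} is finite, so that $s=\inf y(A)$ and
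  $t=\sup y(F^k(A))$ are finite. It suffices to show that
  \begin{equation}\label{e.onesided}
    y(F^k(z))-y(z)\ \leq\ t-s+2\qquad\text{for all }z\in\R^2\ .
  \end{equation}
  Indeed, the same estimate for $-v$ reads
  $y(z')-y(F^k(z'))\leq\sup y(A)-\inf y(F^k(A))+2$, and adding the two gives
  \eqref{e.cross}.

  Choose $c\in\R$ and a path $\gamma$ in $A$ from $\{x<c-2kM-1\}$ to
  $\{x>c+2kM+1\}$. The left side of \eqref{e.onesided} is $\Z^2$-periodic, and
  every open disk of radius $1$ meets $z+\Z^2$. So we may assume that
  \[
    |x(z)-c|<1\qquad\text{and}\qquad s-2<y(z)<s\ .
  \]
  The vertical half-line $\ell$ going down from $z$ misses $A$, and therefore
  $F^k(\ell)$ misses $F^k(\gamma)$.

  Since $F^k$ moves points by at most $kM$, the curve $F^k(\ell)$ is unbounded
  below and stays in the strip $S=\{|x-c|\leq kM+1\}$, while the endpoints of
  $F^k(\gamma)$ lie on opposite sides of $S$ (Figure~\ref{f.cross}). Suppose
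  that $y(F^k(z))>t$, and take $r<\min y(F^k(\gamma))$. Then the rectangle
  $S\cap\{r\leq y\leq y(F^k(z))\}$ is crossed from left to right by a subpath of
  $F^k(\gamma)$, and from top to bottom by a subpath of $F^k(\ell)$. This
  contradicts (T1). Hence $y(F^k(z))\leq t$, and \eqref{e.onesided} follows
  because $y(z)>s-2$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \fill[gray!15] (-0.9,-1.7) rectangle (0.9,1.6);
    \node at (-0.55,1.3) {$S$};
    \draw[thick] plot[smooth] coordinates
      {(-2.6,0.1) (-1.6,0.4) (-0.7,0) (0.4,0.35) (1.5,-0.05) (2.6,0.25)};
    \node at (2.2,0.5) {$\gamma$};
    \draw[thick,->] (0,-0.4) -- (0,-1.7);
    \fill (0,-0.4) circle (2pt);
    \node at (0.3,-0.4) {$z$};
    \node at (0.3,-1.2) {$\ell$};
    \draw[->] (3.3,0) -- (4.7,0);
    \node at (4,0.35) {$F^k$};
    \begin{scope}[xshift=7.6cm]
      \fill[gray!15] (-0.9,-1.7) rectangle (0.9,1.6);
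      \node at (-0.55,1.3) {$S$};
      \draw[thick] plot[smooth] coordinates
        {(-2.1,0.3) (-1.3,-0.1) (-0.4,0.3) (0.6,0) (1.4,0.35) (2.2,0.1)};
      \node at (2.3,-0.35) {$F^k(\gamma)$};
      \draw[thick,dashed,->] plot[smooth] coordinates
        {(0.3,0.9) (-0.1,0.5) (0.3,-0.5) (-0.3,-1.1) (-0.1,-1.7)};
      \fill (0.3,0.9) circle (2pt);
      \node at (1.15,1.1) {$F^k(z)$};
    \end{scope}
  \end{tikzpicture}
  \caption{\small The configuration on the right is impossible, because $F^k$ is
    injective.}\label{f.cross}
\end{figure}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{t.thin}}]
  Fix $\eps>0$ and let $k=\lceil\eps n\rceil$. By Lemma~\ref{l.basic}(a) and the
  hypothesis,
  \[
    |\Delta_k|_v\ \geq\ \eps n\,|\rho(F)|_v
    \qquad\text{and}\qquad
    |F^n(A)|_v+|F^{n+k}(A)|_v+4\ =\ o(n)\ .
  \]
  So for all large $n$ the path-connected set $F^n(A)$ violates \eqref{e.cross},
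  and Lemma~\ref{l.cross} gives
  $|F^n(A)|_{v^\perp}\leq4\lceil\eps n\rceil M+2$. As $\eps$ was arbitrary,
  $\diam F^n(A)\leq|F^n(A)|_v+|F^n(A)|_{v^\perp}=o(n)$.
\end{proof}

\section{Proof of the dichotomy}\label{s.proof}

Call a set $A\ssq\R^2$ \emph{coherent} if $\diam F^n(A)=o(n)$, and let $E$ be the
union of all open coherent sets. Then $E$ is open and invariant under $F^{\pm1}$
and under integer translations. The union of two intersecting coherent sets is
coherent. It follows that
\begin{equation}\label{e.continua}
  \text{every compact connected set $K\ssq E$ is coherent.}
\end{equation}
Indeed, $K$ is covered by finitely many open coherent sets that meet it, and by
connectedness these can be ordered so that each but the first meets an earlier
one.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{t.main}}]
  Since $\rho(F)$ has interior points, Theorem~\ref{t.thin} applies in every
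  direction $v$. Let $\wh U$ be a component of $\pi^{-1}(U)$. It is open,
  bounded and path-connected, and $\pi^{-1}(U)=\wh U+\Z^2$. Suppose that (ii)
  fails. Then $\wh U$ is coherent, by Lemma~\ref{l.basic}(b) and
  Theorem~\ref{t.thin}. Let $\wh D$ be the component of $E$ containing $\wh U$,
  and let $D=\pi(\wh D)\supseteq U$.

  \smallskip
  \emph{Step 1: $\wh D$ is a disk.} Let $J\ssq\wh D$ be a Jordan curve with
  inside $B$. Then $F^n(B)$ is the inside of $F^n(J)$, so
  $\diam F^n(B)\leq\diam F^n(J)=o(n)$ by \eqref{e.continua}. Hence the connected
  set $B\cup J$ lies in $E$, and thus in $\wh D$. By (T2), $\wh D$ is
  homeomorphic to $\R^2$.

  \smallskip
  \emph{Step 2: $\pi$ is injective on $\wh D$.} Otherwise some path $K\ssq\wh D$
  joins a point $z$ to $z+u$, where $u\in\Z^2\setminus\{0\}$. The set
  $\Gamma=K+\Z u$ is path-connected, and $F^n(\Gamma)=F^n(K)+\Z u$. For a unit
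  vector $v\perp u$ we get $|F^n(\Gamma)|_v=|F^n(K)|_v=o(n)$ from
  \eqref{e.continua}. So $\Gamma$ is coherent by Theorem~\ref{t.thin}. This is
  absurd, since every $F^n(\Gamma)$ is unbounded. Thus $D$ is an embedded open
  disk.

  \smallskip
  \emph{Step 3: the periodic point.} As $F$ and the integer translations permute
  the components of $E$, each $f^n(D)$ is equal to $D$ or disjoint from it.
  Since $f$ is non-wandering, there is a least $p\geq1$ with $f^p(D)=D$. Points
  of $D$ return to $D$ only at multiples of $p$, so $f^p|_D$ is non-wandering as
  well. It preserves orientation, and by (T3) it has a fixed point. Let
  $q\in\wh D$ be its lift, so that $F^p(q)=q+w$ for some $w\in\Z^2$.

  \smallskip
  \emph{Step 4: the rotation vector.} Join $q$ to a point of $\wh U$ by a path
  $K\ssq\wh D$. Then $K\cup\wh U$ is coherent, so that, uniformly in
  $z\in\wh U$,
  \[
    F^n(z)\ =\ F^n(q)+o(n)\ =\ nw/p+o(n)\ .
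  \]
  As $\wh U$ is bounded, $\varphi_n\to w/p$ uniformly on $\wh U$, and by
  periodicity on $\pi^{-1}(U)$. Hence $\rho_U(F)=\{w/p\}$, and (i) holds.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Proposition~\ref{p.chaotic}}]
  We may assume $\delta<1/2$. If $\wh U=B_\delta(z)$ were coherent, Steps 1--4
  would show that $\rho_{\pi(\wh U)}(F)$ is a single vector, contrary to
  $\pi(z)\in\mathcal C(f)$. This is the first assertion. For the second, note
  that the preimage under $\pi$ of an open ball of radius $1/2$ is a disjoint
  union of such balls. So $f^n(B_\delta(\pi z))\ssq B_{1/2}(f^n(\pi z))$ implies
  $\diam F^n(\wh U)\leq1$, which cannot hold for all $n$.
\end{proof}

\end{document}
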